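# Entropy and spectral weight of two-component fermionic atoms trapped in a two-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact lower bounds on the entropy of the Hubbard model with a trapping potential. We prove that $S\ge 2TD$, where $D$ is the thermally averaged single-particle density of states at the Fermi level. The bound holds for every interaction strength, trap, system size and temperature, and it does not assume quasiparticles. It has the form of Sommerfeld's law, with $\pi^2/3$ replaced by $2$, and no universal coefficient can exceed $4\ln2$. A small entropy therefore certifies the loss of metallic spectral weight. We then combine this bound with the spin entropy of the Mott region. This turns the two-term law $S/N_{\rm tot}=bT+c\ln 2$, previously inferred from approximate numerical data, into an inequality for the exact model with explicit coefficients. It also limits the temperature at which magnetic correlations can release the spin entropy.

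## I. INTRODUCTION

Fermionic atoms in an optical lattice realize the Hubbard model in an almost isolated system, so that entropy is the natural measure of how cold they are. Mott insulators [1,2] and antiferromagnetic (AF) correlations extending across a sample [3] have been observed. In a trap, metallic and insulating regions coexist and share the entropy.

Inaba and Yamashita [4] studied the trapped two-dimensional (2D) model with the self-energy functional approach (SFA). They found that the entropy and the grand potential signal the crossover between the metallic and Mott regimes. Below the temperature at which the Mott plateau forms, they described their data by
$$
S/N_{\rm tot}=bT+c\ln2 .\tag{1}
$$
They attributed the first term to the metal and the second to localized spins, whose entropy is released at a cusp identified with an AF transition.

Quantum Monte Carlo and linked-cluster methods give accurate entropies of the uniform model in the parameter ranges that they can reach [5–7]. On the rigorous side, magnetic long-range order is excluded in 2D at every $T>0$ [8]. Recent work establishes a Mott gap [9] and ground-state Néel order [10] at half filling and sufficiently strong coupling.

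None of these results controls the metallic term in Eq. (1). The usual link between a linear entropy and states at the Fermi level is Fermi-liquid perturbation theory [11], whose validity in a doped Mott insulator is not known. The one-body density matrix bounds the entropy only from above [12]. Fermionic logarithmic Sobolev inequalities [13,14] give lower bounds, but they measure the distance from the infinite-temperature value and say nothing when the entropy per site is small.

Here we show that the link follows from Fermi statistics alone:
$$
S\ \ge\ 2\,T\,D .\tag{2}
$$
We know of no earlier bound of this kind for interacting quantum fermions. The closest precedent is classical: the entropy of a set of bits is at least the sum of the entropies of each bit conditioned on all the others [15]. That argument fails in the quantum case, where conditional entropies can be negative. We replace it with an inequality for mutual information.

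Section II defines the model and the observables, and Sec. III proves the information inequality. In Sec. IV we derive Eq. (2) and apply it to the Mott crossover. In Sec. V we add the spin entropy and discuss its release. Section VI summarizes the results and their limits.

## II. MODEL

On a finite set of $L$ sites of the square lattice, we consider
$$
\mathcal H=\sum_{\langle ij\rangle}K_{ij}+\sum_i\big(Un_{i\uparrow}n_{i\downarrow}-\mu_i n_i\big),\qquad
K_{ij}=J\sum_\sigma\big(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.}\big).\tag{3}
$$
Here $J\ge0$ is the hopping integral, $n_i=n_{i\uparrow}+n_{i\downarrow}$, and $\mu_i=\mu-V_tr_i^2$ includes the trap. The harmonic shape is not used below.

As in Ref. [4], we work in the grand canonical ensemble. The state $\rho=e^{-\beta(\mathcal H-\Omega)}$, with $\beta=1/T$, has eigenvectors $|a\rangle$, energies $E_a$ and probabilities $p_a$. Its entropy is $S=-\partial\Omega/\partial T$, and $N_{\rm tot}=\sum_i\langle n_i\rangle$. For a set of sites $\Lambda$, we write $S(\rho_\Lambda)$ for the von Neumann entropy of the reduced state.

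The local spectral function is
$$
A_i(\omega)=\sum_{\sigma,a,b}(p_a+p_b)\,|\langle b|c^\dagger_{i\sigma}|a\rangle|^2\,\delta(\omega-E_b+E_a).
$$
With $f(\omega)=(e^{\beta\omega}+1)^{-1}$, the thermally averaged density of states at the Fermi level is
$$
D_i=\int A_i(\omega)\,[-f'(\omega)]\,d\omega
=\beta\sum_{\sigma,a,b}\frac{p_ap_b}{p_a+p_b}\,|\langle b|c^\dagger_{i\sigma}|a\rangle|^2 .\tag{4}
$$
We write $D_\Lambda=\sum_{i\in\Lambda}D_i$, and $D$ for the sum over all sites. This quantity determines the zero-bias tunneling conductance and can be obtained from photoemission spectra [16].

Finally, $q_i$ denotes the probability that site $i$ holds exactly one atom.

## III. METHOD

Let $A$ be a system of $n$ fermionic modes, with number parity $P$ and Majorana operators $\gamma_1,\dots,\gamma_{2n}$. These are Hermitian and satisfy $\{\gamma_j,\gamma_k\}=2\delta_{jk}$. Let $R$ be any finite-dimensional quantum system. For a state $\varrho$ on the ordinary tensor product of the two spaces, the mutual information is
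$$
I(\varrho)=S(\varrho_A)+S(\varrho_R)-S(\varrho).
$$

**Lemma.** *Suppose that $[\varrho_A,P]=0$ and $\varrho_R>0$. Let $Z_1,\dots,Z_{2n}$ be Hermitian operators on $R$, not all zero, and put*
$$
C(\varrho)=\sum_j{\rm Tr}\,\varrho\,(\gamma_j\otimes Z_j),\qquad v=\sum_j{\rm Tr}\,\varrho_RZ_j^2 .
$$
*Then*
$$
I(\varrho)\ \ge\ \frac{C(\varrho)^2}{2v}.\tag{5}
$$

No algebraic relation among the $Z_j$ is required. This matters because, in the application, they will be complicated many-body operators.

The proof uses three known ideas: examining a minimizer, as for logarithmic Sobolev inequalities [17]; differentiating the entropy along a noise process [13,14,18]; and the resolvent formula for relative entropy [19]. The additional step is to vary the minimizer along the modular flow of its own marginal.

*Step 1: a minimizer.* Fix $\varrho_R$, $\kappa>1$ and $\epsilon>0$. Let $\mathcal S$ be the set of positive definite states that have this marginal on $R$ and satisfy $[\varrho_A,P]=0$. It contains $2^{-n}\mathbb 1\otimes\varrho_R$. Define
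$$
\Phi(\varrho)=\kappa I(\varrho)-\frac{C(\varrho)^2}{2v}-\epsilon\,{\rm Tr}\ln\varrho .\tag{6}
$$
The first two terms are continuous on the compact closure of $\mathcal S$. The last tends to $+\infty$ when $\varrho$ becomes singular. Hence $\Phi$ attains its minimum in $\mathcal S$.

We shall show that $C=0$ at a minimizer. Since $I\ge0$ and $-{\rm Tr}\ln\varrho\ge0$, it then follows that $\Phi\ge0$ throughout $\mathcal S$. Letting $\epsilon\to0$ and $\kappa\to1$ gives Eq. (5) on $\mathcal S$, and continuity extends it to singular states.

From now on $\varrho$ is a minimizer, and we suppose that $C=C(\varrho)\ne0$. Changing the sign of every $Z_j$ if necessary, we take $C>0$.

*Step 2: modular flow.* Decompose
$$
\gamma_j=\sum_\nu\gamma_{j\nu},\qquad \varrho_A\gamma_{j\nu}\varrho_A^{-1}=e^{\nu}\gamma_{j\nu},
$$
where $\nu$ runs over a finite symmetric set of real numbers. We have $\gamma_{j\nu}^\dagger=\gamma_{j,-\nu}$. Each $\gamma_{j\nu}$ anticommutes with $P$, because $\varrho_A$ commutes with $P$. Put
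$$
m_\nu=\sum_j{\rm Tr}\,\varrho\,(\gamma_{j\nu}\otimes Z_j),
$$
so that $m_{-\nu}=\overline{m_\nu}$ and $\sum_\nu m_\nu=C$.

For real $s$, the state $\varrho_A^{-is}\varrho\,\varrho_A^{is}$ has the same marginals and the same spectrum as $\varrho$. Only the middle term of Eq. (6) can change, with $C$ replaced by $C_s=\sum_\nu m_\nu e^{is\nu}$. Minimality therefore gives $C_s\le C$ for all $s$.

We now use the identity
$$
\frac\nu2\coth\frac\nu2=1+\int_0^\infty(1-\cos\nu s)\,\frac{\pi\,ds}{\sinh^2\pi s}.
$$
It follows from the expansion $\frac\nu2\coth\frac\nu2=1+2\sum_{k\ge1}\nu^2/(\nu^2+4\pi^2k^2)$, together with $\nu^2/(\nu^2+x^2)=\int_0^\infty xe^{-xs}(1-\cos\nu s)\,ds$. Multiplying by $m_\nu$ and summing, we find
$$
Q\equiv\sum_\nu m_\nu\,\frac\nu2\coth\frac\nu2
=C+\int_0^\infty\Big(C-\frac{C_s+C_{-s}}2\Big)\frac{\pi\,ds}{\sinh^2\pi s}\ \ge\ C .\tag{7}
$$

*Step 3: noise.* The operators $g_j=i\gamma_jP$ are Hermitian and unitary. Conjugation by $g_j$ reverses the sign of $\gamma_j$ and leaves every other $\gamma_k$ unchanged. Let the minimizer evolve according to
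$$
\dot\varrho=\frac12\sum_j(g_j\varrho g_j-\varrho).\tag{8}
$$
This evolution is a mixture of conjugations by operators of definite parity on $A$, so the state stays in $\mathcal S$.

We have $\dot C=-C$. Also, ${\rm Tr}\ln\varrho$ does not decrease, since it is concave and unitarily invariant. Differentiating the three entropies gives
$$
\dot I=-\frac12\sum_j\Big[S(\varrho\,\|\,g_j\varrho g_j)-S(\varrho_A\|\,g_j\varrho_Ag_j)\Big],\tag{9}
$$
where $S(\varrho\|\sigma)={\rm Tr}\,\varrho(\ln\varrho-\ln\sigma)$.

*Step 4: the rate of information loss.* Give operators the inner product $\langle X,Y\rangle={\rm Tr}\,\varrho X^\dagger Y$, and define $\Delta Y=\varrho Y\varrho^{-1}$. Then $\langle X,\Delta Y\rangle={\rm Tr}\,\varrho YX^\dagger$, so $\Delta$ is positive. The integral representation of the logarithm gives
$$
S(\varrho\|g_j\varrho g_j)=-\langle g_j,(\ln\Delta)g_j\rangle
=\int_0^\infty\Big[W_j(t)-\frac1{1+t}\Big]dt,
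$$
where
$$
W_j(t)=\langle g_j,(\Delta+t)^{-1}g_j\rangle
=\max_Y\Big\{2\,{\rm Re}\langle Y,g_j\rangle-\langle Y,(\Delta+t)Y\rangle\Big\}.\tag{10}
$$
The same formulas hold for $\varrho_A$. The corresponding function $W_j^A(t)$ is the maximum in Eq. (10) restricted to operators on $A$, and it is attained at
$$
Y_j=\sum_\nu\frac{i\gamma_{j\nu}P}{e^\nu+t}.
$$

In the unrestricted maximum we try $Y=Y_j+\alpha X_j$, with $X_j=-iP\otimes Z_j$ and real $\alpha$. The operator $X_j^\dagger$ anticommutes with $Y_j$, and $X_j^\dagger(i\gamma_{j\nu}P)=\gamma_{j\nu}\otimes Z_j$. Consequently,
$$
\langle X_j,(\Delta+t)Y_j\rangle=(t-1)\langle X_j,Y_j\rangle,\qquad
\langle X_j,(\Delta+t)X_j\rangle=(1+t)\,{\rm Tr}\,\varrho_RZ_j^2 .
$$
Substituting into Eq. (10) and summing over $j$, we obtain
$$
\sum_j\big[W_j(t)-W_j^A(t)\big]\ \ge\ 2\alpha\,{\rm Re}\sum_\nu m_\nu\frac{1+e^\nu}{e^\nu+t}-\alpha^2(1+t)\,v .\tag{11}
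$$

Choose $\alpha=2C/[v(1+t)^2]$ and integrate over $t$. The first term involves
$$
h(\nu)=\int_0^\infty\frac{(1+e^\nu)\,dt}{(e^\nu+t)(1+t)^2}
=\frac{(1+e^\nu)(e^\nu-1-\nu)}{(e^\nu-1)^2},
$$
with $h(0)=1$. This function satisfies $h(\nu)+h(-\nu)=\nu\coth(\nu/2)$. Since $m_{-\nu}=\overline{m_\nu}$, it follows that ${\rm Re}\sum_\nu m_\nu h(\nu)=Q$. The second term integrates to $2C^2/v$. Equations (7), (9) and (11) now give
$$
-2\dot I\ \ge\ \frac{4CQ}{v}-\frac{2C^2}{v}\ \ge\ \frac{2C^2}{v}.
$$

Together with $\dot C=-C$, this implies
$$
\dot\Phi\ \le\ -(\kappa-1)\frac{C^2}{v}<0,
$$
which contradicts minimality. Hence $C=0$ at every minimizer, and the Lemma follows. ∎

## IV. MOTT INSULATING PHASE

We first apply the Lemma to the distinction between metallic and insulating regions.

**Theorem 1.** *For all parameters of the model, every $T>0$ and every set of sites $\Lambda$,*
$$
S(\rho_\Lambda)\ \ge\ 2\,T\,D_\Lambda .\tag{12}
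$$
*In particular, $S\ge2TD$.*

*Proof.* Purify the thermal state as $|\Psi\rangle=\sum_a\sqrt{p_a}\,|a\rangle\otimes|a\rangle_R$. Order the modes so that those in $\Lambda$ come first, and let $A$ consist of these modes. Their Majorana operators are $c_{i\sigma}+c^\dagger_{i\sigma}$ and $i(c_{i\sigma}-c^\dagger_{i\sigma})$. Let $\varrho$ be the reduced state of $|\Psi\rangle$ on $A$ and $R$. Then $\varrho_A=\rho_\Lambda$ commutes with the parity of $\Lambda$, and $\varrho_R>0$.

For $Z_j$ we take the optimal mean-square estimator [20] of $\gamma_j$ from $R$:
$$
\langle a|Z_j|b\rangle=\frac{2\sqrt{p_ap_b}}{p_a+p_b}\,\langle b|\gamma_j|a\rangle .
$$
This operator is Hermitian, and direct evaluation gives
$$
\langle\Psi|\gamma_j\otimes Z_j|\Psi\rangle={\rm Tr}\,\varrho_RZ_j^2
=\sum_{a,b}\frac{2p_ap_b}{p_a+p_b}\,|\langle b|\gamma_j|a\rangle|^2 .
$$
For the two Majorana operators of one mode, the squared matrix elements add up to $2|\langle b|c^\dagger|a\rangle|^2+2|\langle a|c^\dagger|b\rangle|^2$. By Eq. (4), therefore, $C=v=8TD_\Lambda$.

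The Lemma gives $I(\varrho)\ge4TD_\Lambda$. The Araki–Lieb inequality $S(\varrho)\ge S(\varrho_R)-S(\varrho_A)$ [21] gives $I(\varrho)\le2S(\rho_\Lambda)$. ∎

The proof uses only that $\mathcal H$ conserves parity. Theorem 1 thus holds in any dimension, with any interaction, disorder or number of components. It also holds for any dressed fermion operators that obey the canonical anticommutation relations.

We draw three consequences. First, the entropy limits the size of the metallic region. For any threshold $D_0>0$,
$$
\frac{\#\{i:\ D_i\ge D_0\}}{N_{\rm tot}}\ \le\ \frac{S/N_{\rm tot}}{2TD_0}.\tag{13}
$$
When the entropy per atom is small compared with $TD_0$, few sites can retain a density of states $D_0$. This is an exact criterion for a finite cloud, and it needs no local density approximation.

Second, the grand potential carries the same information. Integrating Eq. (2) at fixed $\mu$ gives
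$$
\Omega(T_1)-\Omega(T_2)\ \ge\ 2\int_{T_1}^{T_2}T\,D(T)\,dT\qquad(T_1<T_2).\tag{14}
$$

Third, there is a version that requires no analytic continuation. Let
$$
G_{xy}={\rm Tr}\,\rho^{1/2}c_x\,\rho^{1/2}c_y^\dagger
$$
be the Green function at imaginary time $\beta/2$, where $x$ and $y$ label site and spin. The sum $D$ is invariant under a unitary change of modes, so we may use modes $k$ that diagonalize $G$. We have $\sum_{a,b}(p_a+p_b)|\langle b|c_k^\dagger|a\rangle|^2=1$, and the Cauchy–Schwarz inequality gives
$$
G_{kk}^2\le\sum_{a,b}\frac{p_ap_b}{p_a+p_b}\,|\langle b|c_k^\dagger|a\rangle|^2 .
$$
Hence
$$
S\ \ge\ 2\,{\rm Tr}\,G^2 .\tag{15}
$$
Any approximation that yields both $S$ and the Green function, including the SFA, can be tested against Eqs. (2) and (15).

Let us compare Eq. (2) with known limits. A free Fermi gas with a smooth density of states has $S\simeq(\pi^2/3)TD$ at low temperature, so the bound captures about 61% of its entropy. For $J=U=\mu_i=0$ we have $S=2L\ln2$ and $TD=L/2$. The best universal coefficient therefore lies between $2$ and $4\ln2\simeq2.77$.

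Equation (2) is linear in the spectral weight, so it remains informative when the spectrum has no quasiparticle peak. If $D/L\ge aT^\eta$, then $S/L\ge2aT^{1+\eta}$. In particular, no state of a lattice Fermi gas can combine a nonzero density of states at the Fermi level with a sublinear entropy.

## V. MAGNETIC ORDERED PHASE

The localized spins of a Mott region carry entropy that the single-particle spectrum does not register. We now show that it can be added to the metallic contribution. For a set of sites $M$, let
$$
E_M=-\sum_{\langle ij\rangle:\ i\in M\ {\rm or}\ j\in M}\langle K_{ij}\rangle
$$
be the kinetic energy gained on the bonds that touch $M$. We write $\bar M$ for the complement of $M$.

**Theorem 2.** *For all parameters, every $T>0$ and every $M$,*
$$
S\ \ge\ 2\,T\,D_{\bar M}+\ln2\sum_{i\in M}q_i-\beta E_M .\tag{16}
$$

*Proof.* At each site of $M$, apply an independent, uniformly distributed $U(2)$ rotation to $(c_{i\uparrow},c_{i\downarrow})$. Let $\rho'$ be the averaged state. The on-site terms of $\mathcal H$ are invariant, and every hopping term that touches $M$ averages to zero. The energy therefore rises by exactly $E_M$. Since $\rho$ minimizes the free energy,
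$$
S\ge S(\rho')-\beta E_M .
$$

The spaces with zero, one and two atoms on a site carry inequivalent irreducible representations of $U(2)$. By Schur's lemma,
$$
\rho'=\bigoplus_{\mathbf n}w_{\mathbf n}\,\sigma_{\mathbf n}\otimes\tau_{\mathbf n}.
$$
Here $\mathbf n$ is the occupation pattern on $M$, $w_{\mathbf n}$ is its probability, and $\sigma_{\mathbf n}$ is a state on $\bar M$. The factor $\tau_{\mathbf n}$ is maximally mixed over the spins of the singly occupied sites. Thus
$$
S(\rho')=\sum_{\mathbf n}w_{\mathbf n}\big[S(\sigma_{\mathbf n})-\ln w_{\mathbf n}\big]+\ln2\sum_{i\in M}q_i .
$$
The first sum is at least the entropy of $\sum_{\mathbf n}w_{\mathbf n}\sigma_{\mathbf n}=\rho_{\bar M}$. We conclude that
$$
S-S(\rho_{\bar M})\ \ge\ \ln2\sum_{i\in M}q_i-\beta E_M .\tag{17}
$$
Theorem 1 with $\Lambda=\bar M$ completes the proof. ∎

Equation (16) is the law (1) as an exact lower bound, with
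$$
b=\frac{2D_{\bar M}}{N_{\rm tot}},\qquad c=\frac1{N_{\rm tot}}\sum_{i\in M}q_i ,
$$
and with the correction $-\beta E_M/N_{\rm tot}$. We next show that this correction is small in the Mott region at intermediate temperatures.

**Corollary.** *Let $E_d>0$. Suppose that $E_d\le\mu_i\le U-E_d$ on every site of $M$ and on its neighbors, and put $\delta=\max\{16J/E_d,\ e^{-\beta E_d/4}\}$. Then $q_i\ge1-2\delta^2$ on $M$, $E_M\le32J\delta|M|$, and*
$$
S\ \ge\ 2\,T\,D_{\bar M}+|M|\Big[(1-2\delta^2)\ln2-32\beta J\delta\Big].\tag{18}
$$

*Proof.* Take a site $i$ at which the condition on $\mu_i$ holds. Let $B=c^\dagger_{i\uparrow}(1-n_{i\downarrow})$, so that $u=\langle B^\dagger B\rangle$ is the probability that the site is empty. The sum $K_i$ of the hopping terms at $i$ has norm at most $4J$, and $[\mathcal H,B]=-\mu_iB+[K_i,B]$. Therefore
$$
\langle B^\dagger[\mathcal H,B]\rangle\le-E_du+8J\sqrt u .
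$$
Jensen's inequality in the energy eigenbasis gives the standard energy–entropy balance bound [22]:
$$
1\ge\langle BB^\dagger\rangle\ge u\,\exp\!\big(-\beta\langle B^\dagger[\mathcal H,B]\rangle/u\big).
$$
If $\sqrt u>16J/E_d$, these two inequalities imply $u\le e^{-\beta E_d/2}$. In either case $u\le\delta^2$. The choice $B=c_{i\uparrow}n_{i\downarrow}$ bounds the double occupancy in the same way, with $U-\mu_i$ in place of $\mu_i$.

For a bond that touches $M$, let $\Pi$ project onto single occupation of both ends. Then $\langle1-\Pi\rangle\le4\delta^2$, $\Pi K_{ij}\Pi=0$ and $\|K_{ij}\|=2J$. Hence
$$
|\langle K_{ij}\rangle|\le4J\langle1-\Pi\rangle^{1/2}\le8J\delta .
$$
At most $4|M|$ bonds touch $M$, and Eq. (16) gives the result. ∎

For $J^2/E_d\ll T\ll E_d$, the bracket in Eq. (18) tends to $\ln2$. The estimate is uniform in the number of atoms and in the state of the surrounding metal. Its constants are not optimized, and it is not numerically useful at the moderate couplings of Ref. [4]. Equation (16) has no such restriction.

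We now turn to the release of spin entropy. Define
$$
S_{\rm rel}=\ln2\sum_{i\in M}q_i-\big[S-S(\rho_{\bar M})\big],
$$
the amount by which the entropy of $M$, conditioned on the rest of the cloud, falls short of that of free spins. Equation (17) states that
$$
T\,S_{\rm rel}\ \le\ E_M .\tag{19}
$$
For $T\ll E_d$, a finite fraction of the spin entropy can thus be released only when $T=O(J^2/E_d)$. Deep in the plateau, where $E_d$ is of order $U$, this is the superexchange scale.

Finally, we compare with the AF transition reported in Ref. [4]. The entropy of a finite cloud is analytic in $T$, and the infinite 2D system has no AF long-range order at $T>0$ [8]. The ordering temperatures found with the SFA should therefore be read as estimates of a crossover. Equation (19) limits the temperature of the associated entropy release without assuming a transition. Equation (2) constrains the regime below it: if the entropy per site falls to the order $T^2$ expected from spin waves, then $D/L$ must vanish at least linearly in $T$.

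## VI. SUMMARY

We have proved that the entropy of a trapped, interacting lattice Fermi gas is at least $2TD$. The proof rests on a bound for the information that any quantum system can hold about a family of Majorana operators. It applies at finite size and at all temperatures, and its coefficient is within a factor $2\ln2$ of the best possible.

For the trapped Hubbard model, this makes entropy an exact certificate for the loss of metallic weight. Together with the spin contribution, it gives the two-term law of Ref. [4] as an inequality with explicit coefficients.

The results are one-sided. We have not proved equality in Eq. (1), evaluated $D$ for the interacting model, or given a numerical value for the AF crossover temperature. The optimal coefficient in Eq. (2) also remains open.

## APPENDIX A: ROLE OF FERMI STATISTICS

Fermi statistics is essential to Eq. (2). Consider an Ising ferromagnet of $L$ spins. Every $\sigma_i^z$ is conserved, so the sum corresponding to $TD$ in Eq. (4) equals $L/2$ at all temperatures. Yet the entropy tends to $\ln2$ as $T\to0$. A single bit determines all of these commuting observables. The Lemma shows that one bit cannot carry substantial information about many anticommuting ones.

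The constant in the Lemma is optimal. Take one mode for $A$, a qubit for $R$, and
$$
\varrho=\tfrac14\big(1+\lambda\,\gamma_1\otimes\sigma^z\big),\qquad Z_1=\sigma^z,\qquad Z_2=0 .
$$
Then $C=\lambda$, $v=1$ and $I=\lambda^2/2+O(\lambda^4)$. A larger coefficient in Eq. (2) would need further information, such as the purity of $|\Psi\rangle$.

Two special cases suggest a stronger statement. With $s(f)=-f\ln f-(1-f)\ln(1-f)$, consider
$$
S\ \ge\ \sum_i\int A_i(\omega)\,s\big(f(\omega)\big)\,d\omega .\tag{A1}
$$
For $U=0$ this is an equality. For a Hamiltonian diagonal in the occupation numbers, it is the classical inequality of Ref. [15]. We conjecture that it always holds, but we have not proved it. Theorem 1 is Eq. (A1) with $s(f)$ replaced by the smaller function $2f(1-f)$.
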